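\documentclass[conference]{IEEEtran}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}

\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\begin{document}

\title{Energy-Efficient Multi-User MIMO Design: \\ Can the Optima Be Found Without Derivatives?}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\begin{abstract}
Consider a base station that serves several users by zero-forcing and should deliver as many bits per Joule as possible. Bj\"ornson, Sanguinetti, Hoydis, and Debbah found the best number of antennas, transmit power, and number of users by combining quasiconcavity with stationarity conditions. How much of this machinery is needed? This work proves their three theorems without differentiation or convex analysis. The antenna and power formulas follow from one application of $e^t \geq 1+t$. The quartic equation for the number of users follows from completing a square in the power consumption. Each argument gives global optimality, feasibility, and uniqueness together. The second one also identifies the optimal root of the quartic, which the original theorem leaves to testing.
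\end{abstract}

\section{Introduction}

The energy efficiency (EE) of a multi-user multiple-input multiple-output (MIMO) system is its sum rate divided by its power consumption. Both quantities depend on the number $M$ of base station (BS) antennas, the number $K$ of active user equipments (UEs), and the normalized transmit power $\rho$. The main result of \cite{Bjornson2014} consists of three theorems, which give the EE-optimal value of each parameter under zero-forcing (ZF) precoding. The optimal $M$ and $\rho$ are expressed through the Lambert W function, while the optimal $K$ is a root of a quartic polynomial. The lemma behind the first two formulas was extended in \cite{Bjornson2015} and remains in use \cite{Enqvist2026}.

The proofs in \cite{Bjornson2014} establish quasiconcavity through level sets, differentiate the ratio, and solve the stationarity equation. Earlier, Xu and Qiu \cite{Xu2012} obtained the Lambert W formula for a single link by taking the rate as the variable, invoking quasiconcave programming, and differentiating. The general theory of such ratios is reviewed in \cite{Isheden2012}, and a related antenna problem is solved in \cite{Chen2016} by tracking the sign of a derivative. All these approaches locate a stationary point and argue separately that it is the global maximum.

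In this work, we write the consumed power as a constant times the sum rate plus a nonnegative remainder that vanishes at exactly one point. That point is then the unique maximizer. The principle is the elementary direction of Dinkelbach's criterion \cite{Dinkelbach1967}, and our contribution is to make the remainder explicit in all three problems. For $M$ and $\rho$, we use the variable of \cite{Xu2012} and an inequality that is equivalent to a bound on W by Hoorfar and Hassani \cite{Hoorfar2008}. That inequality is not new, but it replaces the whole optimization argument, and we include its one-line proof. For $K$, we use a polynomial identity that we have not found in earlier work. No lemma of \cite{Bjornson2014} is used in the proofs.

\section{Problem Formulation}

We consider the downlink model of \cite{Bjornson2014}, in which $K$ out of the $T$ channel uses of a coherence block carry pilots. With ZF precoding and perfect channel knowledge, every UE has the signal-to-noise ratio $\rho(M-K)$.

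\subsection{Energy Efficiency Metric}

The three theorems concern the following explicit function.

\begin{definition}
The EE under ZF precoding is
\begin{equation} \label{eq:EE}
\mathrm{EE} = \frac{K \big(1-\frac{K}{T}\big) \log_2 \big(1+\rho(M-K)\big)}{\alpha \rho + \mu M + \nu}
\end{equation}
where
\begin{equation*}
\alpha = \frac{K A_\lambda}{\eta}, \quad \mu = \sum_{i=0}^{2} C_{i,1} K^i, \quad \nu = \sum_{i=0}^{3} C_{i,0} K^i .
\end{equation*}
\end{definition}

Here, $A_\lambda>0$ describes the propagation environment, $\eta \in (0,1]$ is the amplifier efficiency, and $C_{i,j} \geq 0$ are the circuit power coefficients. As in \cite{Bjornson2014}, the optimization variables are treated as real numbers and rounded afterwards.

\subsection{Parameter Ranges}

Whenever $K$ is held fixed, we assume $0<K<T$, so that the pre-log factor is positive. The other hypotheses of Theorems~\ref{th:M}--\ref{th:K} are implicit in \cite{Bjornson2014}. They only exclude the cases in which no data is sent, antennas consume no power when $M$ is optimized, or there is no circuit power at all when $\rho$ is optimized. In the last two cases, no maximizer exists.

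\section{EE-Optimal Design under ZF Precoding}

We first record one inequality and then treat the three parameters in turn.

\subsection{Preliminaries}

\begin{definition} \label{def:W}
The Lambert W function is the inverse of the increasing bijection $w \mapsto w e^w$ from $(-1,\infty)$ onto $(-1/e,\infty)$; see \cite{Corless1996}. For $\gamma>-1$, we write
\begin{equation*}
s(\gamma) = 1 + W(\gamma/e).
\end{equation*}
Thus, $s = s(\gamma)$ is the unique positive solution of $(s-1)e^s = \gamma$, and it increases strictly with $\gamma$.
\end{definition}

\begin{lemma} \label{lem:key}
Let $\gamma>-1$ and $s = s(\gamma)$. For every real $x$,
\begin{equation} \label{eq:key}
e^x + \gamma \geq e^s x,
\end{equation}
with equality only at $x=s$. Hence, $s$ is the unique maximizer of $h(x) = x/(e^x+\gamma)$ on the set where $e^x+\gamma>0$. This set contains $[0,\infty)$.
\end{lemma}
\begin{IEEEproof}
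Since $e^t > 1+t$ for $t \neq 0$, we have
\begin{equation*}
e^x \geq e^s (1+x-s) = e^s x - \gamma,
\end{equation*}
with equality exactly when $x=s$.
\end{IEEEproof}

For $x>0$, the substitution $u = \gamma/e$, $y = e^{x-1}$ turns \eqref{eq:key} into the bound $W(u) \leq \ln \frac{u+y}{1+\ln y}$ of \cite{Hoorfar2008}.

The next lemma is not needed for Theorems~\ref{th:M}--\ref{th:K}. It justifies rounding $M$ and recovers the monotonicity statement in \cite[Lemma~2]{Bjornson2014}.

\begin{lemma} \label{lem:shape}
On the set where $e^x+\gamma>0$, the function $h$ is strictly increasing for $x \leq s$ and strictly decreasing for $x \geq s$.
\end{lemma}
\begin{IEEEproof}
See the appendix, where Lemma~\ref{lem:key} is applied once more.
\end{IEEEproof}

\subsection{Optimal System Parameters}

In the first two problems, we use the variable
\begin{equation} \label{eq:x}
x = \ln \big(1+\rho(M-K)\big).
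\end{equation}
It increases from $0$ to $\infty$ as $M$ or $\rho$ runs through its feasible set, and the numerator of \eqref{eq:EE} is a positive constant times $x$.

\subsubsection{Optimal Number of BS Antennas}

The following is \cite[Theorem~1]{Bjornson2014}.

\begin{theorem} \label{th:M}
Fix $K$ and $\rho>0$, and suppose that $\mu>0$. The unique maximizer of \eqref{eq:EE} over $M \geq K$ is
\begin{equation*}
M^{\mathrm{opt}} = \frac{e^{W(\gamma_1/e)+1} + K\rho - 1}{\rho}
\end{equation*}
where $\gamma_1 = \frac{\alpha \rho^2 + \nu \rho}{\mu} + K\rho - 1$.
\end{theorem}
\begin{IEEEproof}
The denominator of \eqref{eq:EE} equals $\frac{\mu}{\rho}(e^x+\gamma_1)$, and $\gamma_1>-1$. By Lemma~\ref{lem:key}, the unique optimum is $x = s(\gamma_1)>0$. Solving \eqref{eq:x} for $M$ gives the formula.
\end{IEEEproof}

By Lemma~\ref{lem:shape}, the best integer is $\lfloor M^{\mathrm{opt}} \rfloor$ or $\lceil M^{\mathrm{opt}} \rceil$.

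\subsubsection{Optimal Transmit Power}

The following is \cite[Theorem~2]{Bjornson2014}.

\begin{theorem} \label{th:rho}
Fix $K$ and $M>K$, and suppose that $\mu M+\nu>0$. The unique maximizer of \eqref{eq:EE} over $\rho \geq 0$ is
\begin{equation*}
\rho^{\mathrm{opt}} = \frac{e^{W(\gamma_2/e)+1} - 1}{M-K}
\end{equation*}
where $\gamma_2 = \frac{(M-K)(\mu M+\nu)}{\alpha} - 1$.
\end{theorem}
\begin{IEEEproof}
The denominator of \eqref{eq:EE} equals $\frac{\alpha}{M-K}(e^x+\gamma_2)$, and $\gamma_2>-1$. By Lemma~\ref{lem:key}, the unique optimum is $x = s(\gamma_2)>0$. Solving \eqref{eq:x} for $\rho$ gives the formula.
\end{IEEEproof}

The growth of the optimal power with $M$ \cite[Corollary~1]{Bjornson2014} can be read off from the equation that defines $s$.

\begin{corollary}
In Theorem~\ref{th:rho}, let $C = (\mu M+\nu)/\alpha$. If $\gamma_2 \geq e^2$, then
\begin{equation} \label{eq:bound}
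\rho^{\mathrm{opt}} \geq \frac{C - \frac{\ln \gamma_2}{M-K}}{\ln \gamma_2 - 1}.
\end{equation}
As $M \to \infty$ with $K$ fixed, both sides are asymptotic to $\frac{\mu M}{2\alpha \ln M}$ if $\mu>0$, and to $\frac{\nu}{\alpha \ln M}$ if $\mu=0$.
\end{corollary}
\begin{IEEEproof}
Let $s = s(\gamma_2)$. If $\gamma_2 \geq e^2$, then $s \geq 2$, so $\ln \gamma_2 = s + \ln(s-1) \geq s$. Hence, $e^s = \frac{\gamma_2}{s-1} \geq \frac{\gamma_2}{\ln \gamma_2 - 1}$. This gives \eqref{eq:bound}, because $\gamma_2+1 = (M-K)C$.

As $M \to \infty$, the same equation shows that $s \sim \ln \gamma_2$, so both sides of \eqref{eq:bound} are asymptotic to $C/\ln \gamma_2$. Finally, $\ln \gamma_2 \sim 2 \ln M$ if $\mu>0$, and $\ln \gamma_2 \sim \ln M$ if $\mu=0$.
\end{IEEEproof}

\subsubsection{Optimal Number of UEs}

Following \cite{Bjornson2014}, we fix $\rho^{\mathrm{tot}} = K\rho>0$ and $\beta = M/K>1$. Then, \eqref{eq:EE} becomes
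\begin{equation*}
g(K) = \frac{b K (T-K)}{D(K)}, \qquad D(K) = \sum_{i=0}^{3} c_i K^i,
\end{equation*}
where $a = \log_2(1+\rho^{\mathrm{tot}}(\beta-1))$, $b = a/T$, and
\begin{align*}
c_0 &= C_{0,0} + \rho^{\mathrm{tot}} A_\lambda/\eta > 0, \\
c_i &= C_{i,0} + \beta C_{i-1,1} \geq 0 \qquad (i=1,2,3).
\end{align*}
The following is \cite[Theorem~3]{Bjornson2014}, with the optimal root identified.

\begin{theorem} \label{th:K}
The polynomial
\begin{equation*}
q(K) = b c_3 K^4 - 2 a c_3 K^3 - (a c_2 + b c_1) K^2 - 2 b c_0 K + a c_0
\end{equation*}
has exactly one root $r$ in $(0,T)$, and $r$ is the unique maximizer of $g$ over $K \geq 0$. The function $g$ is strictly increasing on $[0,r]$ and strictly decreasing on $[r,T]$, hence strictly quasiconcave on $[0,T]$. If $c_3=0$, then
\begin{equation} \label{eq:Kspecial}
r = \frac{T}{1+\sqrt{D(T)/c_0}}.
\end{equation}
\end{theorem}
\begin{IEEEproof}
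For $0<r\leq T$, define
\begin{equation*}
S_r(K) = (K-r)^2 \Big( c_3 K + \frac{c_0}{r^2} \Big),
\end{equation*}
which has the same constant and cubic coefficients as $D$. As $r$ increases to $T$, the value $S_r(T)$ decreases strictly and continuously from $\infty$ to $0$. Therefore, $S_r(T) = D(T)$ for exactly one $r \in (0,T)$. This equation is $q(r)=0$, since multiplying out with $a=bT$ gives
\begin{equation*}
q(r) = \frac{b r^2}{T} \big( S_r(T) - D(T) \big).
\end{equation*}
For this $r$, the polynomial $D-S_r$ has degree at most two and vanishes at $0$ and $T$. Hence,
\begin{equation} \label{eq:square}
D(K) = \theta K (T-K) + (K-r)^2 \Big( c_3 K + \frac{c_0}{r^2} \Big)
\end{equation}
for a constant $\theta$, and setting $K=r$ shows that $\theta>0$. It follows that $g(K) \leq b/\theta$ for all $K \geq 0$, with equality only at $K=r$.

For $0<K<T$, dividing \eqref{eq:square} by $K(T-K)$ gives
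\begin{equation*}
\frac{b}{g(K)} = \theta + \frac{K-r}{T-K} \cdot \Big[ c_3 (K-r) + \frac{c_0}{r} \Big( \frac{1}{r} - \frac{1}{K} \Big) \Big].
\end{equation*}
Both factors are strictly increasing and vanish at $r$, so their product grows strictly as $K$ moves away from $r$ in either direction. Together with $g(0)=g(T)=0$, this proves the monotonicity.

If $c_3=0$, then $S_r(T)=D(T)$ reads $c_0 (T/r-1)^2 = D(T)$, which is \eqref{eq:Kspecial}.
\end{IEEEproof}

By monotonicity, the best integer is $\lfloor r \rfloor$ or $\lceil r \rceil$. To compare \eqref{eq:Kspecial} with \cite{Bjornson2014}, let $m = b c_0/(a c_2 + b c_1)$. Then $D(T)/c_0 = 1+T/m$, and rationalizing the denominator gives $r = \sqrt{m^2+mT} - m$, which is the expression stated there. Formula \eqref{eq:Kspecial} also covers $c_1=c_2=0$, where $m$ is undefined.

\begin{remark} \label{rem:range}
Quasiconcavity is stated in \cite{Bjornson2014} without the restriction $K \leq T$. If $c_3>0$, this restriction is necessary: $g$ vanishes at $T$, is negative beyond $T$, and tends to $0$ at infinity, so it is not quasiconcave on $[0,\infty)$. If $c_3=0$, then
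\begin{equation*}
-g(K) = \frac{b (1-T/K)}{c_2 + c_1/K + c_0/K^2}
\end{equation*}
is strictly increasing for $K \geq T$, and quasiconcavity holds on all of $[0,\infty)$. Thus, we recover the original statement in every case in which it is true.
\end{remark}

\subsection{Comparison with the Earlier Proofs}

The earlier proofs are short as well, so the comparison concerns what a reader must know and verify. For $M$ and $\rho$, the argument in \cite{Bjornson2014} has five steps:
\begin{enumerate}
\item Show that the level sets are convex;
\item Conclude that a stationary point is a global maximum;
\item Differentiate the ratio;
\item Transform the stationarity equation into Lambert form;
\item Examine the boundary values to obtain feasibility.
\end{enumerate}
Step 2) needs more than quasiconcavity, as the function $z^3$ shows; the required property is pseudoconcavity \cite{Isheden2012}. The version in \cite{Xu2012} delegates the first two steps to fractional programming theory and retains steps 3) and 4). Here, the one-line proof of Lemma~\ref{lem:key} replaces steps 1)--4), and feasibility is the statement $s>0$.

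For $K$, the argument in \cite{Bjornson2014} repeats steps 1)--3) and then tests the roots of the quartic. Here, the only expansion is that of $r^2 S_r(T)$. The optimal root is known in advance, and both optimality and quasiconcavity are visible in \eqref{eq:square}.

\section{Numerical Illustration}

The identity \eqref{eq:square} can be checked by hand in a small example. Let $T=10$ and $D(K) = 32+2K+K^2+K^3$. Then
\begin{equation*}
q(K)/b = K^4 - 20K^3 - 12K^2 - 64K + 320,
\end{equation*}
whose root in $(0,10)$ is $r=2$. The completed square is
\begin{equation*}
32+2K+K^2+K^3 = 3K(10-K) + (K-2)^2 (K+8).
\end{equation*}
Hence, $g(K) \leq b/3$ for all $K \geq 0$, with equality only for two UEs.

The example also illustrates Remark~\ref{rem:range}. We have $g(10)=0$, $g(20) \approx -0.024\,b$, and $g(100) \approx -0.009\,b$, so the middle value is the smallest of the three.

\section{Conclusions}

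This work gave elementary proofs of the three EE optimality theorems of \cite{Bjornson2014}. In each problem, the consumed power exceeds a fixed multiple of the sum rate by an explicit nonnegative remainder. For $M$ and $\rho$, the remainder is a multiple of $e^t-1-t$. For $K$, it is a square times a positive affine function. The optimal parameter is the point where the remainder vanishes, so no stationarity analysis is needed. In particular, the optimal number of UEs is the only root of the quartic between $0$ and $T$.

\appendices

\section*{Appendix: Proof of Lemma \ref{lem:shape}}

Let $x,v>0$ be distinct and set $\gamma_v = (v-1)e^v$, so that $s(\gamma_v)=v$. Lemma~\ref{lem:key} with $\gamma_v$ in place of $\gamma$ gives $(e^x+\gamma_v)/x > e^v = (e^v+\gamma_v)/v$. Consequently,
\begin{equation*}
\frac{1}{h(x)} - \frac{1}{h(v)} > (\gamma-\gamma_v) \Big( \frac{1}{x} - \frac{1}{v} \Big).
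\end{equation*}
By Definition~\ref{def:W}, $\gamma-\gamma_v$ has the sign of $s-v$. The right-hand side is therefore nonnegative if $x<v\leq s$ or $s \leq v<x$, and $h(x)<h(v)$ in both cases. For $x \leq 0$, the function $h(x) = -|x|/(e^x+\gamma)$ is nonpositive and strictly increasing, since $|x|$ decreases while the positive denominator increases. This completes the proof.

\begin{remark}
In the notation of \cite[Lemma~2]{Bjornson2014}, the objective is $f \log_2(a+bz)/(c+dz)$ on $z>-a/b$. It is a positive multiple of $h(x)$ for $x = \ln(a+bz)$ and $\gamma = bc/d-a$. If $\gamma \geq 0$, Lemmas~\ref{lem:key} and \ref{lem:shape} give all the claims of that lemma. If $\gamma<0$, the objective tends to $+\infty$ as $z \downarrow -a/b$, so the domain must be restricted. For $-1<\gamma<0$, our lemmas give the claims on the part where $c+dz>0$, which includes the feasible sets of Theorems~\ref{th:M} and \ref{th:rho}.
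\end{remark}

\end{document}
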